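\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Fb}{\overline{F}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pow}{\operatorname{pow}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dtv}{\mathsf{d_{TV}}}

\title{The largest cells of Poisson--Laguerre tessellations}
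\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest cells of a stationary Poisson--Laguerre tessellation of $\R^d$, $d\ge2$, in a growing window. Size may be measured by the volume, by any other intrinsic volume or by the inradius. We prove that the largest cells, together with their weights and shapes, are close in total variation to a Poisson process. Apart from the moment condition needed to define the tessellation, the weight measure is an arbitrary locally finite measure. The maximal size has a Fr\'echet limit if and only if the weights have a regularly varying tail, and it never has a Weibull limit. We obtain Gumbel limits for bounded weights, for Weibull weights of every index, and for the $\beta$- and Gaussian--Voronoi tessellations. At an explicit critical tail, the weight of the largest cell undergoes a first-order phase transition. Finally, for Weibull weights of index $p<d$, the heaviest nucleus owns the cell of largest volume with probability tending to one if $p<(d+3)/2$, and to zero if $p>(d+3)/2$.
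\end{abstract}

\noindent\textbf{MSC:} 60D05, 60F05, 60G55, 60G70

\section{Introduction and main results}

This paper is about the largest cells of a Poisson--Laguerre tessellation that is observed in a growing window. We show that they appear according to a Poisson process, whatever the weights are. We then investigate how the weights determine the limit law of the maximum and the way in which the largest cell arises.

Let $d\ge 2$. The power of $z\in\R^d$ with respect to $\bx=(x,h)\in\R^d\times\R$ is $\pow(z,\bx):=\|z-x\|^2+h$. We call $x$ the nucleus, $h$ the height and $m:=\sqrt{\max\{-h,0\}}$ the weight of $\bx$. For a point configuration $\varphi$, the Laguerre cell of $\bx$ is
\[
L(\bx,\varphi):=\{z\in\R^d:\pow(z,\bx)\le\pow(z,\by)\text{ for all }\by\in\varphi\}.
\]
It is convex, it may be empty, and it need not contain $x$. We write $Z(\bx,\varphi):=L(\bx,\varphi)-x$ for the cell seen from its nucleus.

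Throughout, $\eta$ is a Poisson process on $\R^d\times\R$ with intensity measure $\mu:=\lambda_d\otimes F$. Here $\lambda_d$ is Lebesgue measure and $F\neq0$ is a locally finite measure with
\begin{equation}\label{moment}
\int_{(-\infty,0]}|h|^{d/2}\,F(\dx h)<\infty .
\end{equation}
Without \eqref{moment}, the infimum of the powers at a given point is almost surely $-\infty$. We put
\[
F(h):=F((-\infty,h]),\qquad \Fb(m):=F(-m^2),\qquad \gamma:=F(\R)\in(0,\infty].
\]
The \emph{marked case} is $F=\gamma\,\p(-M^2\in\cdot)$, with $\gamma<\infty$ and a random weight $M\ge0$. Then $\Fb(m)=\gamma\,\p(M\ge m)$, and \eqref{moment} says that $\e M^d<\infty$. This is the model of \cite{LZ08}, and constant $M$ gives the Poisson--Voronoi tessellation. Measures $F$ of infinite mass are treated in \cite{GW}. The densities proportional to $h^\beta\ind{h>0}$, $\beta>-1$, and to $e^{\lambda h}$, $\lambda>0$, give the $\beta$-Voronoi and Gaussian--Voronoi tessellations of \cite{GKT1,GKT2}. The former include the lower-dimensional sections of Poisson--Voronoi tessellations \cite{GKT24}.

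Extremes of Poisson--Voronoi cells were studied in \cite{CC14,Ch14,PS21}. Otto \cite{O25} proved Poisson approximation for Poisson--Voronoi cells that are large with respect to a general size functional. His proof uses the solution of Kendall's problem on the shape of large cells \cite{HRS04,HS07}. For the duals of the $\beta$-Voronoi tessellations, Kendall's problem is treated in \cite{GKT3} and the maximal degree in \cite{BG}. The work closest to ours is that of Schulte and \v Svarc Petr\'akov\'a \cite{SP26}. In the marked case, they consider the radius of the largest ball in a cell that is centered at the nucleus. They obtain Poisson limits for bounded weights, for $d=2$ and $\e e^{(4\gamma v_2+\eps)M^2}<\infty$, and for regularly varying weights of index $\alpha>d$. Here $v_d$ denotes the volume of the unit ball $B$ of $\R^d$. They ask what happens for unbounded light-tailed weights in higher dimensions and for other weight distributions. Their inradius exceeds a given level exactly when a deterministic set contains no points, so its tail is explicit. No such formula is available for the volume.

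We measure the size of a convex body $K$ (a non-empty compact convex set) by any one of the following functionals $\Sigma$:
\begin{itemize}
\item $\Sigma(K)=(V_k(K)/V_k(B))^{1/k}$, where $V_k$ is the $k$-th intrinsic volume and $1\le k\le d$; this covers the volume, the surface area and the mean width;
\item the inradius, that is, the largest radius of a ball contained in $K$;
\item the centered inradius $\sup(\{r\ge0:rB\subseteq K\}\cup\{0\})$ of \cite{SP26}.
\end{itemize}
In each case $\Sigma(rB)=r$, and we set $\Sigma(\emptyset):=0$. Let $Z_h:=Z((0,h),\eta)$ and
\[
\bN(\dx h,\dx Z):=F(\dx h)\,\p(Z_h\in\dx Z),\qquad T(r):=\bN(\Sigma(Z)>r),\quad r>0 .
\]
By the Mecke formula, $T(r)$ is the mean number of cells of size larger than $r$ per unit volume. The function $T$ is positive and continuous, and it tends to zero (Lemma \ref{lem:T}). Fix a convex body $W$ of volume one and put $W_\rho:=\rho W$. Let $S_{\max,\rho}$ be the largest size of a cell with nucleus in $W_\rho$. Let $Z_{\max,\rho}$ be a cell of this size, seen from its nucleus, and let $M_{\max,\rho}$ be its weight.

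Our first main result needs no assumption beyond \eqref{moment}. We write $\dtv$ for the total variation distance, both between finite measures and between the laws of point processes.

\begin{theorem}\label{thm:poisson}
Let $\rho^dT(r_\rho)$ converge to a limit in $(0,\infty)$ as $\rho\to\infty$, and define
\[
\xi_\rho:=\sum_{\bx=(x,h)\in\eta,\ x\in W_\rho}\ind{\Sigma(Z(\bx,\eta))>r_\rho}\;\delta_{(x/\rho,\;h,\;Z(\bx,\eta))}.
\]
Let $\zeta_\rho$ be a Poisson process with intensity measure $\lambda_d|_W\otimes\rho^d\,\bN(\,\cdot\,\cap\{\Sigma(Z)>r_\rho\})$. Then $\dtv(\xi_\rho,\zeta_\rho)\to0$ as $\rho\to\infty$.
\end{theorem}

\begin{cor}\label{cor:poisson}
The points $(x/\rho,\rho^dT(\Sigma(Z(\bx,\eta))))$, taken over all cells of positive size with nucleus in $W_\rho$, converge in distribution to a Poisson process of unit intensity on $W\times[0,\infty)$. Moreover,
\[
\lim_{\rho\to\infty}\ \sup_{r>0}\big|\p(S_{\max,\rho}\le r)-e^{-\rho^dT(r)}\big|=0 .
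\]
\end{cor}

So large cells never cluster, and the maximum behaves like a maximum of independent variables. We turn to its limit law under affine normalization.

\begin{theorem}\label{thm:frechet}
Let $\alpha>0$. There is an affine normalization under which $S_{\max,\rho}$ converges to a Fr\'echet law of index $\alpha$ if and only if $\Fb$ is regularly varying with index $-\alpha$. In this case $T(r)\sim\Fb(r)$ as $r\to\infty$. Every other non-degenerate limit law of $S_{\max,\rho}$ is of Gumbel type.
\end{theorem}

Theorem \ref{thm:frechet} includes the boundary value $\alpha=d$, provided that \eqref{moment} holds. A limit law need not exist, see Remark \ref{rem:examples}.

For lighter tails, two mechanisms compete: a cell can be large because its nucleus is heavy, or because it is surrounded by a void. Their balance is governed by
\[
\kappa:=\lim_{m\to\infty}\frac{-\log\Fb(m)}{m^d}\in[0,\infty].
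\]
For $\theta\ge0$ and $s\in\R$ let
\[
f(\theta,s):=\big(s+\sqrt{s^2-\theta^2}\big)^d-\big(s-\sqrt{s^2-\theta^2}\big)^d\quad\text{if }s>\theta,
\]
and $f(\theta,s):=0$ otherwise. With the convention $\infty\cdot0=0$, define
\begin{equation}\label{defI}
\kappa^*:=v_d\inf_{0\le\theta<1}\frac{f(\theta,1)}{1-\theta^d}\qquad\text{and, in the marked case,}\qquad I:=\min_{0\le\theta\le1}\big(\kappa\theta^d+\gamma v_df(\theta,1)\big).
\end{equation}
If $\kappa\ge\gamma\kappa^*$, exactly one minimizer $\theta_\kappa$ for $I$ is smaller than one (Lemma \ref{lem:var}). When the first mechanism matters, we need the following regularity condition.
\begin{itemize}
\item[(G)] $\Fb$ is positive, and there is a regularly varying function $a>0$ such that, for all $\tau\in\R$, $\Fb(m+\tau a(m))/\Fb(m)\to e^{-\tau}$ as $m\to\infty$.
\end{itemize}
It holds, for example, for Weibull, gamma, folded normal and log-normal weights.

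\begin{theorem}\label{thm:gumbel}
Suppose that the limit $\kappa$ exists and that one of the following holds.
\begin{itemize}
\item[a)] $\kappa<\gamma\kappa^*$, condition {\rm(G)} is satisfied, and either $\gamma=\infty$ or we are in the marked case. Let $\Theta:=\{1\}$ and let $a$ be as in {\rm(G)}.
\item[b)] We are in the marked case and $\kappa>\gamma\kappa^*$. Let $\Theta:=\{\theta_\kappa\}$ and $a(r):=1/(dIr^{d-1})$.
\item[c)] We are in the marked case, $\kappa=\gamma\kappa^*$ and {\rm(G)} is satisfied. Let $\Theta:=\{\theta_\kappa,1\}$ and let $a$ be as in {\rm b)}.
\item[d)] $F$ has a density proportional to $h^\beta\ind{h>0}$ with $\beta>-1$. Let $\Theta:=\{0\}$ and $a(r):=c\,r^{-d-2\beta-1}$ with a suitable constant $c>0$.
\end{itemize}
Choose $r_\rho$ such that $T(r_\rho)=\rho^{-d}$. Then
\[
\sum_{\bx=(x,h)\in\eta,\ x\in W_\rho}\delta_{\big(x/\rho,\ (\Sigma(Z(\bx,\eta))-r_\rho)/a(r_\rho)\big)}
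\]
converges in distribution to a Poisson process on $W\times\R$ with intensity measure $\dx x\,e^{-\tau}\dx\tau$, and $(S_{\max,\rho}-r_\rho)/a(r_\rho)$ has a standard Gumbel limit. Furthermore, in probability,
\[
Z_{\max,\rho}/r_\rho\to B\ \text{ in the Hausdorff metric}\qquad\text{and}\qquad\operatorname{dist}(M_{\max,\rho}/r_\rho,\Theta)\to0 .
\]
In the marked case with $\kappa>0$ one has $Ir_\rho^d\sim\log\rho^d$.
\end{theorem}

Since $a(r)=o(r)$, the theorem also gives Gumbel limits for the intrinsic volumes themselves. Part a) covers the Gaussian--Voronoi tessellation. Part b) needs no regularity. It applies whenever $M^d$ has all exponential moments, and then $I=2^dv_d\gamma$. Together, a)--c) cover Weibull weights of every index and scale.

As $\kappa$ increases through $\gamma\kappa^*$, the ratio of weight to size for the largest cell jumps from $1$ to $\theta_{\gamma\kappa^*}<1$. For $d=2$ one has $\kappa^*=4v_2$ and $\theta_\kappa=0$. If $d=2$ and $\p(M>m)=e^{-\kappa m^2}$ with $\kappa<4\gamma v_2$, the weight of the largest cell therefore tends to infinity. This shows that the constant $4\gamma v_2$ in the moment assumption of \cite[Theorem 1.3]{SP26} cannot be lowered. For $d\ge3$ and $\gamma\kappa^*<\kappa<\infty$ we have $0<\theta_\kappa<1$, so the two mechanisms act together.

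In case a), the largest cell is asymptotically a ball whose radius is its weight. One might expect that it then belongs to the heaviest nucleus. For $d\ge4$ this can fail.

\begin{theorem}\label{thm:heaviest}
Consider the marked case with $\p(M>m)=e^{-m^p}$, where $0<p<d$. Let $E_\rho$ be the event that, among the nuclei in $W_\rho$, the one of maximal weight has the cell of maximal volume $V_{\max,\rho}$.
\begin{itemize}
\item[a)] If $p<(d+3)/2$, then $\p(E_\rho)\to1$. Moreover, with $m_\rho:=(\log(\gamma\rho^d))^{1/p}$,
\[
\frac{V_{\max,\rho}-v_d\,\e(m_\rho^2+\Pi)_+^{d/2}}{dv_d\,m_\rho^{d-p}/p}
\]
has a standard Gumbel limit, where $\p(\Pi>t)=\exp(-\gamma v_d\,\e(t+M^2)_+^{d/2})$ for $t\in\R$.
\item[b)] If $p>(d+3)/2$, then $\p(E_\rho)\to0$.
\end{itemize}
\end{theorem}

We do not treat the value $p=(d+3)/2$ for $d\ge4$. A necessary and sufficient condition on $F$ for a Gumbel limit also remains open.

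In the generality of Theorem \ref{thm:poisson}, we know neither the order of $T$ nor a limit shape, so the strategy of \cite{O25} is not available. Instead we prove a weaker geometric statement that holds for all $F$: a large cell contains a ball of comparable size around its nucleus. The reason is that every other shape has a competitor that is cheaper for all $F$ simultaneously. Two nearby large cells then require either an additional heavy point or an additional void, and both are unlikely. The description of a cell by Poisson half-spaces, and the comparison of shapes through finite approximations, follow the tradition of \cite{HRS04,HS07}. The passage to the Poisson process uses \cite{BSY22}, as in \cite{SP26}. The Gumbel limits come from two couplings, each of which dilates a large cell while changing the measure by an exact factor.

Section \ref{sec:prelim} collects tools and basic estimates. Theorem \ref{thm:poisson} and its corollary are proved in Section \ref{sec:poisson}. Theorems \ref{thm:frechet}, \ref{thm:gumbel} and \ref{thm:heaviest} are proved in Sections \ref{sec:frechet}, \ref{sec:gumbel} and \ref{sec:heaviest}.

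\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line. They never depend on $r$, $h$ or $\rho$. We fix $h_0$ with $F(h_0)>0$ and write $B(x,r):=x+rB$.

\subsection{Poisson process approximation}

We use the following special case of \cite[Theorem 4.1]{BSY22}. It is proved there for the Kantorovich--Rubinstein distance, which dominates $\dtv$.

\begin{theorem}\label{thm:BSY}
Let $\xi=\sum_{\bx\in\eta}g(\bx,\eta)\delta_{\psi(\bx,\eta)}$, where $g$ takes values in $\{0,1\}$ and $\psi$ in a locally compact second countable Hausdorff space. Suppose that $g$ and $\psi$ are measurable and, for $\bx=(x,h)$, depend only on $\bx$ and the points in $B(x,R)\times\R$. Let $\xi$ have finite intensity measure $\mathbf L$, and let $\zeta$ be a Poisson process with finite intensity measure $\mathbf M$. Then $\dtv(\xi,\zeta)\le\dtv(\mathbf L,\mathbf M)+2(E+E')$, where
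\begin{align*}
E&:=\int\ind{\|x-x'\|\le2R}\;\e g(\bx,\eta+\delta_\bx)\;\e g(\bx',\eta+\delta_{\bx'})\,\mu^2(\dx(\bx,\bx')),\\
E'&:=\int\ind{\|x-x'\|\le2R}\;\e\big[g(\bx,\eta+\delta_\bx+\delta_{\bx'})g(\bx',\eta+\delta_\bx+\delta_{\bx'})\big]\,\mu^2(\dx(\bx,\bx')).
\end{align*}
\end{theorem}

\subsection{Convex bodies and extreme value theory}

Let $\sigma$ be the uniform probability measure on the unit sphere. Let $H_K$ be the support function of $K$, and put $\rad K:=\sup_{z\in K}\|z\|$, with $\rad\emptyset:=0$. Each $\Sigma$ is increasing, continuous in the Hausdorff metric and homogeneous of degree one. It also satisfies
\begin{equation}\label{urysohn}
\Sigma(K)\le\int H_K\,\dx\sigma\le\rad K .
\end{equation}
For the intrinsic volumes this follows from the Alexandrov--Fenchel inequalities, see \cite{Sch14}. If $\Sigma(K)\ge1$, then $K$ contains a point of norm at least one, so
\begin{equation}\label{cap}
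\sigma(H_K\ge1/2)\ge\sigma_0:=\sigma(\{u:u_1\ge1/2\})>0 .
\end{equation}
The family $\mathcal K_A:=\{K\subseteq AB:\Sigma(K)\ge1\}$ is compact for every $A\ge1$.

We need the following standard facts, see \cite[Chapter 1]{dHF06}. Maxima of i.i.d.\ variables with an infinite right endpoint can only have non-degenerate limits of Fr\'echet or Gumbel type. A Fr\'echet limit of index $\alpha$ occurs if and only if the tail is regularly varying with index $-\alpha$. A Gumbel limit forces the tail to be rapidly varying. Under (G) one has $a(m)=o(m)$ and $-\log\Fb(m)\sim\int^m\dx s/a(s)$. Moreover, the quantile function $\hat m(q):=\sup\{m:\Fb(m)\ge q\}$ satisfies
\begin{equation}\label{quantile}
\hat m(e^{-\tau}q)-\hat m(q)=(\tau+o(1))\,a(\hat m(q))\qquad\text{as }q\to0 .
\end{equation}

\subsection{Laguerre cells and their half-spaces}

Condition \eqref{moment} gives, for every $\eps>0$,
\begin{equation}\label{tails}
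\int_{\R^d}F(-\eps\|y\|^2)\,\dx y<\infty\qquad\text{and}\qquad\lim_{r\to\infty}r^dF(-\eps r^2)=0 .
\end{equation}
Comparison with $\int_0^\infty e^{-bq}\,\dx q$ gives
\begin{equation}\label{entropy}
\int e^{-bF(h)}F(\dx h)\le1/b\qquad\text{for }b>0 .
\end{equation}

The cell $Z_h$ is the intersection over $(y,t)\in\eta$ of the half-spaces $\{z:\ip zu\le s\}$ with
\begin{equation}\label{halfspace}
u=\frac y{\|y\|}\qquad\text{and signed distance}\qquad s=\frac{\|y\|^2+t-h}{2\|y\|}.
\end{equation}
The pairs $(u,s)$ form a Poisson process with intensity measure $\sigma(\dx u)\,\dx\Lambda_h(s)$, where
\begin{equation}\label{Lambda}
\Lambda_h(s):=\int_{\R^d}F(h+2s\|y\|-\|y\|^2)\,\dx y,\qquad s\in\R .
\end{equation}
This function is finite and increasing in $h$ and $s$. It is absolutely continuous in $s$, because for fixed $t$ the signed distance is a non-constant analytic function of $\|y\|$. For $s\ge0$, integrating first over $y$ gives
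\begin{equation}\label{Lambda2}
\Lambda_h(s)=v_d\int_{t\le h+s^2}\big[(s+D)^d-(s-D)_+^d\big]F(\dx t),\qquad D:=\sqrt{s^2+h-t},
\end{equation}
which is the formula of \cite[Lemma 2.4]{SP26}. For a convex body $K$ and $\vt>0$,
\begin{equation}\label{void}
\begin{split}
\p(Z_h\supseteq K)&=\exp\Big(-\int\Lambda_h(H_K)\,\dx\sigma\Big),\\
\p(Z_h\text{ is within Hausdorff distance $\vt$ of }K)&\le\exp\Big(-\int\Lambda_h(H_K-\vt)\,\dx\sigma\Big).
\end{split}
\end{equation}
Adding a point to $\eta$ cannot enlarge $Z_h$. The Mecke formula \cite[Theorem 4.1]{LP17} therefore yields, for every measurable set $U$,
\begin{equation}\label{mecke}
\p(\Sigma(Z_h)>r,\ \eta(U)\ge1)\le\mu(U)\,\p(\Sigma(Z_h)>r).
\end{equation}

Let $\Lambda_h^+(s)$ be the part of the integral \eqref{Lambda} over $\|y\|\le2s$. It vanishes for $s\le0$.

\begin{lemma}\label{lem:Lambda}
Let $h\in\R$ and $s>0$.
\begin{itemize}
\item[a)] $\Lambda_h(s)-\Lambda_{h-b}(s)\ge v_d\,b\,s^{d-2}F(h)$ for $0\le b\le s^2$.
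\item[b)] $\Lambda_h(s)-\Lambda_h(0)\ge v_ds^dF(h+s^2/2)$.
\item[c)] $\Lambda_h^+(s)/s^d$ is increasing in $s$, and it is at least $v_dF(h+s^2/2)$.
\item[d)] For every $A\ge1$ there is $C_A$ with the following property. For $\eps\in(0,1)$ and all sufficiently large $r$, one has, for all $h\le\eps r^2$ and all real $s'\le Ar$,
\[
\Lambda_h(s')\le\Lambda_h^+(s')+C_A\sqrt\eps\,r^dF(h)+1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The integrand in \eqref{Lambda2} is increasing in $h$. The derivative of $(s+D)^d$ with respect to $h$ is $\frac d2(s+D)^{d-1}/D\ge s^{d-2}$. Keeping only $t\le h$ gives a).

For b), a height $t\le h$ contributes $v_d((s+D)^d-(h-t)^{d/2})\ge v_ds^d$ to the difference. A height $t\in(h,h+s^2/2]$ contributes at least $v_d(2D)^d\ge v_ds^d$.

For c), write $\Lambda_h^+(s)/s^d=\int_{\|y\|\le2}F(h+s^2\|y\|(2-\|y\|))\,\dx y$. The lower bound follows by restricting to $1/2\le\|y\|\le3/2$.

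In d) we may assume $s'\ge0$. The shell $2s'<\|y\|\le2s'+2\sqrt\eps r$ has volume at most $C_A\sqrt\eps r^d$, and on it the integrand of \eqref{Lambda} is at most $F(h)$. Beyond the shell, the argument of $F$ is at most $-\frac34(\|y\|-2s')^2\le-c\|y\|^2$ with $c=c(A,\eps)$. By \eqref{tails}, this part of the integral tends to zero.
\end{proof}

\begin{lemma}\label{lem:rad}
For $\eps\in(0,1/2)$ there is $c_\eps>0$, depending only on $d$ and $\eps$, such that for all large $R$,
\[
\bN\big(h>-(1-2\eps)R^2,\ \rad Z\ge R\big)\le\exp\big(-c_\eps R^dF(\eps R^2)\big).
\]
Moreover, $Z_h$ is almost surely bounded for every $h$.
\end{lemma}

\begin{proof}
Suppose that $z\in Z_h$ and $2^jR\le\|z\|<2^{j+1}R$. Then $\eta$ has no point $(y,t)$ with $\|y-z\|<\sqrt\eps\|z\|$ and $t\le h+(1-\eps)R^2$. This ball around $z$ contains a member of a deterministic family of at most $C$ balls of radius $\sqrt\eps\,2^{j-1}R$. Summing over $j\ge0$, we get
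\[
\p(\rad Z_h\ge R)\le C\exp\big(-cR^dF(h+(1-\eps)R^2)\big)
\]
with $c,C$ depending only on $d$ and $\eps$. (If the exponent is at least $-1$, the bound is trivial.) Boundedness follows. For $h>-(1-2\eps)R^2$ we have $F(h+(1-\eps)R^2)\ge\frac12F(h)+\frac12F(\eps R^2)$. Now integrate over $h$ using \eqref{entropy}.
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $\eps\in(0,1)$. Then $\p(Z_{-m^2}\supseteq(1-\eps)mB)\to1$ as $m\to\infty$, and
\[
\bN\big(\Sigma(Z)>r,\ m\ge\eps r,\ Z\not\supseteq(1-\eps)mB\big)=o(T(r))\qquad\text{as }r\to\infty .
\]
\end{lemma}

\begin{proof}
We have $\Lambda_{-m^2}((1-\eps)m)\le\int F(-\eps(m^2+\|y\|^2))\,\dx y$, which tends to zero by \eqref{tails}. Now use \eqref{void} and \eqref{mecke}.
\end{proof}

\begin{lemma}\label{lem:T}
The function $T$ is finite, positive and continuous on $(0,\infty)$. As $r\to\infty$, one has $T(r)\le\bN(\rad Z\ge r)=o(r^{-d})$ and
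\begin{equation}\label{Tlower}
T(r)\ge\exp(-Cr^dF(5r^2)).
\end{equation}
For every $\eps\in(0,1)$ there is $c>0$ such that
\begin{equation}\label{sandwich}
(1-o(1))\,\Fb((1+\eps)r)\le T(r)\le\Fb((1-\eps)r)+e^{-cr^d}.
\end{equation}
\end{lemma}

\begin{proof}
The upper bounds follow from \eqref{urysohn}, Lemma \ref{lem:rad} and \eqref{tails}. The proof of that lemma also shows finiteness for every $r>0$. The lower bound in \eqref{sandwich} follows from Lemma \ref{lem:heavy}. Next, $T(r)\ge F(h_0)\exp(-\Lambda_{h_0}(2r))>0$. Splitting \eqref{Lambda} at $\|y\|=8r$ gives $\Lambda_{h_0}(2r)\le v_d(8r)^dF(h_0+4r^2)+o(1)$, which proves \eqref{Tlower}.

Since $Z_h$ is bounded and $\Lambda_h$ is finite, a non-empty $Z_h$ is the intersection of finitely many of its half-spaces. Fix $n$ normals and $r>0$. By homogeneity, the set of $(s_1,\dots,s_n)$ for which the intersection has size $r$ meets each ray from the origin at most once. It is therefore a Lebesgue null set. As $\Lambda_h$ is absolutely continuous, the multivariate Mecke formula gives $\p(\Sigma(Z_h)=r)=0$. Hence $T$ is continuous.
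\end{proof}

\section{Proof of Theorem \ref{thm:poisson}}\label{sec:poisson}

Section \ref{sub:compete} contains a deterministic comparison of convex bodies. In Section \ref{sub:geometry} we use it to describe large cells, and in Section \ref{sub:approx} we derive the Poisson approximation.

\subsection{Cheaper competitors}\label{sub:compete}

Let $\Phi$ be the class of functions $\phi\colon\R\to[0,\infty)$ that vanish on $(-\infty,0]$ and for which $\phi(s)/s^d$ is increasing on $(0,\infty)$. The point of the next lemma is that the competitor does not depend on $\phi$.

\begin{lemma}\label{lem:compete}
Let $K$ be a convex body with $\Sigma(K)\ge1$ and $0\notin\operatorname{int}K$. Then there are a convex body $K'$ with $\Sigma(K')>1$ and numbers $\vt\in(0,1/4]$ and $\chi\in(0,1)$ such that
\[
\int\phi(H_{K'})\,\dx\sigma\le(1-\chi)\int\phi(H_K-\vt)\,\dx\sigma\qquad\text{for all }\phi\in\Phi .
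\]
\end{lemma}

\begin{proof}
For the centered inradius there is no such $K$.

For the inradius, $K$ contains a ball $B(z,1)$ with $\|z\|\ge1$. After a rotation, $H_K(u)\ge1+u_1$ whenever $u_1\ge0$. Hence
\[
\int\phi(H_K-\vt)\,\dx\sigma\ge\phi(1+\vt)\int_{u_1\ge2\vt}\Big(\frac{1+u_1-\vt}{1+\vt}\Big)^d\sigma(\dx u).
\]
As $\vt\to0$, the last integral tends to $\int_{u_1>0}(1+u_1)^d\,\dx\sigma>\frac12(1+d\int u_1^2\,\dx\sigma)=1$. So $K'=(1+\vt)B$ works for small $\vt$.

Now let $\Sigma$ come from $V_k$. Put $K_\delta:=\conv(K\cup\delta B)$ and $q(\delta):=\sigma(H_K<\delta)$. The function $H_K$ is Lipschitz and takes a non-positive value, so $q(\delta)\ge c\delta^{d-1}$ for small $\delta$. We claim that
\begin{equation}\label{gain}
\limsup_{\delta\to0}\frac{V_k(K_\delta)-V_k(K)}{\delta^dq(\delta)}=\infty .
\end{equation}

Suppose first that $k<d$. By Kubota's formula \cite{Sch14}, $V_k$ is a constant times the mean volume of the projection onto a uniform $k$-dimensional subspace. If this subspace contains a unit vector $u$ with $H_K(u)<\delta/2$, then the projection of $K_\delta$ exceeds that of $K$ by at least a cap of volume $c\delta^k$. A uniform unit vector of a uniform subspace has law $\sigma$, so this happens with probability at least $q(\delta/2)$. Moreover, $q(\delta/2)\ge2^{-d}q(\delta)$ for arbitrarily small $\delta$, since otherwise $q(2^{-j})=O(2^{-jd})$. For such $\delta$ the ratio in \eqref{gain} is at least $c\delta^{k-d}$.

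Suppose next that $k=d$. If $0\notin K$, the numerator in \eqref{gain} is bounded away from zero. If $0\in\partial K$, the bodies $K/\delta$ increase to a convex cone $\mathcal C\ne\R^d$, and by monotone convergence
\[
\delta^{-d}\big(V_d(K_\delta)-V_d(K)\big)\ge\lambda_d\big(\conv((K/\delta)\cup B)\setminus\mathcal C\big)\ \longrightarrow\ \lambda_d\big(\conv(\mathcal C\cup B)\setminus\mathcal C\big).
\]
The closure of $\conv(\mathcal C\cup B)$ contains $\overline{\mathcal C}+B$. Since $d\ge2$, the boundary of $\mathcal C$ contains a ray, and this ray lies in a supporting hyperplane. The part of the unit tube around the ray that lies beyond the hyperplane has infinite volume. As $q\le1$, this proves \eqref{gain}.

We have $\Sigma(K_\delta)^d\ge V_k(K_\delta)/V_k(K)$. By \eqref{gain} we can therefore choose $\delta\le1/4$ and $\lambda>1$ with
\[
b:=1+(4\delta)^dq(\delta)/\sigma_0<\lambda^d<\Sigma(K_\delta)^d .
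\]
Take $\vt\in(0,\delta)$ so small that $K':=\lambda^{-1}(1-\vt/\delta)K_\delta$ has $\Sigma(K')>1$. Then $\lambda H_{K'}\le\max\{H_K,\delta\}-\vt$, so
\[
\int\phi(H_{K'})\,\dx\sigma\le\lambda^{-d}\Big(\int\phi(H_K-\vt)\,\dx\sigma+q(\delta)\phi(\delta)\Big).
\]
By \eqref{cap}, $\phi(\delta)\le(4\delta)^d\phi(1/4)\le(4\delta)^d\sigma_0^{-1}\int\phi(H_K-\vt)\,\dx\sigma$. The assertion holds with $1-\chi=b\lambda^{-d}$.
\end{proof}

\subsection{The geometry of large cells}\label{sub:geometry}

\begin{prop}\label{prop:geometry}
There are $A\ge3$ and $\delta,\eps_0\in(0,1)$ such that, for every $\eps\in(0,\eps_0]$, each of the following sets has $\bN$-measure $o(T(r))$ as $r\to\infty$:
\begin{itemize}
\item[a)] $\{h\ge-4r^2,\ \rad Z\ge Ar\}$;
\item[b)] $\{h>\eps r^2,\ \Sigma(Z)>r\}$;
\item[c)] $\{|h|\le\eps r^2,\ \Sigma(Z)>r,\ Z\not\supseteq\delta rB\}$.
\end{itemize}
\end{prop}

\begin{proof}
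By Lemma \ref{lem:rad}, the set in a) has measure at most $\exp(-c_{1/4}A^dr^dF(A^2r^2/4))$. By \eqref{Tlower}, this is $o(T(r))$ if $A$ is large enough. We fix such an $A$. In b) and c) we may now assume that $Z/r\in\mathcal K_A$.

For b), let $\eps\le1/8$ and $\vt:=\eps/(128A)$. Cover $\mathcal K_A$ by finitely many Hausdorff balls of radius $\vt$ with centers in $\mathcal K_A$, and let $K$ be one of the centers. The body $(1+\vt/A)K$ has size larger than one, and its support function is at most $H_K+\vt$. Hence \eqref{void} gives
\[
T(r)\ge F(h_0)\exp\Big(-\int\Lambda_{h_0}(r(H_K+\vt))\,\dx\sigma\Big).
\]
For large $r$ and all $s\le Ar$ we have
\[
\Lambda_{h_0}(s+2\vt r)\le\Lambda_{\eps r^2/2}(s)+1 .
\]
Indeed, for $\|y\|\le8Ar$ we have $h_0+4\vt r\|y\|\le\eps r^2/2$. For $\|y\|>8Ar$, the integrand on the left is at most $F(h_0-\|y\|^2/4)$, and \eqref{tails} applies.

Let $h>\eps r^2$. Then $\Lambda_h\ge\Lambda_{\eps r^2/2}$ everywhere. For $s\ge r/4$, Lemma \ref{lem:Lambda} a) with $b=\eps r^2/2$ improves this to $\Lambda_h(s)\ge\Lambda_{\eps r^2/2}(s)+cr^dF(h)$. We take $s=r(H_K(u)-\vt)$ and use \eqref{cap} and \eqref{void}. This gives
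\[
\p(Z_h/r\text{ is within distance $\vt$ of }K)\le Ce^{-cr^dF(h)}\,T(r).
\]
By \eqref{entropy}, the integral over $h$ is $O(r^{-d}T(r))$. Summing over the centers proves b).

For c), the family $\{K\in\mathcal K_A:0\notin\operatorname{int}K\}$ is compact. Cover it by finitely many open balls, each having a center $K$ in the family and the radius $\vt$ that Lemma \ref{lem:compete} provides for $K$. The part of $\mathcal K_A$ not covered by these balls is compact, and its members contain the origin in their interior. So they all contain $\delta B$ for some $\delta\in(0,1)$. It remains to consider one ball of the cover, with data $K,K',\vt,\chi$.

Let $|h|\le\eps r^2$ with $\eps\le1/64$, and put $X:=\int\Lambda_h^+(r(H_K-\vt))\,\dx\sigma$. By \eqref{cap} and Lemma \ref{lem:Lambda} c), for large $r$,
\[
X\ge cr^dF(h+r^2/32)\ge cr^d\max\{F(h),F(h_0)\},
\]
where $c$ does not depend on $\eps$. The probability that $Z_h/r$ lies in the ball is at most $e^{-X}$. On the other hand, $\Lambda_h^+(r\,\cdot)\in\Phi$ by Lemma \ref{lem:Lambda} c). So Lemma \ref{lem:Lambda} d) and Lemma \ref{lem:compete} give
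\[
\p(\Sigma(Z_h)>r)\ge\p(Z_h\supseteq rK')\ge\exp\big(-(1-\chi)X-C\sqrt\eps r^dF(h)-1\big).
\]
Choose $\eps_0$ so small that $C\sqrt{\eps_0}\le c\chi/2$ for every ball of the cover. Then $e^{-X}\le e^{1-\chi X/2}\,\p(\Sigma(Z_h)>r)$, and $X\to\infty$ uniformly in $h$. Integration over $h$ proves c).
\end{proof}

\subsection{Poisson approximation of the exceedances}\label{sub:approx}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Write $r=r_\rho$. By Lemma \ref{lem:T}, $r\to\infty$ and $r/\rho\to0$. The same lemma and a diagonal argument give $\ell=\ell_\rho$ with
\[
r/\ell\to0,\qquad\ell/\rho\to0,\qquad\rho^d\,\bN(\rad Z\ge\ell)\to0 .
\]
Take $A,\delta,\eps_0$ from Proposition \ref{prop:geometry} and put $\eps:=\min\{\eps_0,\delta^2/4\}$. Call a pair $(h,K)$ \emph{good} if $\rad K<\ell$, if $\Sigma(K\cap ArB)>r$, and if
\[
\text{either}\quad h<-\eps r^2,\qquad\text{or}\quad|h|\le\eps r^2\ \text{ and }\ K\supseteq\delta rB .
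\]
The pairs with $\Sigma(Z)>r$ that are not good have $\bN$-measure $o(T(r))$. For $h\ge-4r^2$ this follows from Proposition \ref{prop:geometry} and the choice of $\ell$. For $h<-4r^2$ we use Lemma \ref{lem:heavy}, by which we may assume that $Z\supseteq\frac32rB$.

\emph{Localization.} Let $Z^R(\bx,\eta)$ be defined like $Z(\bx,\eta)$, but using only the points $(y,t)$ with $\|y-x\|\le4R$. Put $Z_h^R:=Z^R((0,h),\eta)$ and
\[
U_R:=\{(y,t):\|y\|>4R,\ t\le-\|y\|^2/4\}.
\]
By \eqref{tails}, $\mu(U_R)\to0$ as $R\to\infty$. If $h\le R^2$ and $\|z\|\le R$, then every $\by=(y,t)\notin U_R$ with $\|y\|>4R$ satisfies
\begin{equation}\label{far}
\pow(z,\by)-\pow(z,(0,h))=\|y\|^2-2\ip zy+t-h>0 .
\end{equation}
Thus $Z_h\cap RB=Z_h^R\cap RB$ on the event $\{\eta(U_R)=0\}$, and this event is independent of $Z_h^R$. Taking $R=Ar$, we see that $\pi(h):=\p(\Sigma(Z_h^{Ar}\cap ArB)>r)$ satisfies, for large $r$,
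\begin{equation}\label{pi}
\int_{h\le\eps r^2}\pi(h)\,F(\dx h)\le2T(r).
\end{equation}

Now take $R=\ell$ and suppose that $\eta(U_\ell)=0$. If one of $(h,Z_h)$ and $(h,Z_h^\ell)$ is good, then the two pairs coincide, by convexity. In any case, goodness of either pair implies the event defining $\pi(h)$, which is independent of $\eta(U_\ell)$. So the outcomes in which one of the pairs is good but the two differ have $F\otimes\p$-measure at most $2\mu(U_\ell)T(r)$.

Let $g(\bx,\eta)$ be the indicator that $x\in W_\rho$ and that $(h,Z^\ell(\bx,\eta))$ is good. Put
\[
\xi'_\rho:=\sum_{\bx\in\eta}g(\bx,\eta)\,\delta_{(x/\rho,\,h,\,Z^\ell(\bx,\eta))}.
\]
By the Mecke formula, the expected number of points in which $\xi_\rho$ and $\xi_\rho'$ differ is $o(\rho^dT(r))=o(1)$. Hence $\p(\xi_\rho\ne\xi'_\rho)\to0$, and the total variation distance of their intensity measures tends to zero. We apply Theorem \ref{thm:BSY} to $\xi'_\rho$ with $R=4\ell$. By \eqref{pi},
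\[
E\le C\rho^d\ell^dT(r)^2\to0 .
\]
To bound $E'$, we distinguish three kinds of pairs $\bx=(x,h)$, $\bx'=(x',h')$ with $h,h'\le\eps r^2$.

\emph{Distant pairs.} If $\|x-x'\|>8Ar$, then $Z^{Ar}(\bx,\eta)$ and $Z^{Ar}(\bx',\eta)$ are independent. The integrand of $E'$ is therefore at most $\pi(h)\pi(h')$. These pairs contribute at most $C\rho^d\ell^dT(r)^2\to0$.

\emph{Close pairs with a heavy point.} Let $\|x-x'\|\le8Ar$ and, say, $h'<-\eps r^2$. The integrand is at most $\pi(h)$. These pairs contribute at most $C\rho^dT(r)\,r^dF(-\eps r^2)$, which tends to zero by \eqref{tails}.

\emph{Close pairs of light points.} Let $0<\|x-x'\|\le8Ar$ and $|h|,|h'|\le\eps r^2$. Put $u_0:=(x'-x)/\|x'-x\|$ and
\[
Q:=\{z\in B(x,Ar):\pow(z,\bx)\le\pow(z,\bx')\}.
\]
The integrand vanishes unless $\pow(\cdot,\bx')\le\pow(\cdot,\bx)$ on $B(x',\delta r)$, so we assume this. Then every $z\in Q$ satisfies $\ip{z-x'}{u_0}\le-\delta r$ and $\|z-x'\|\le9Ar$. Consequently,
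\begin{equation}\label{behind}
\ip{z-x'}u\le0\qquad\text{for all }z\in Q\text{ and all unit vectors $u$ with }\|u-u_0\|\le\delta/(9A).
\end{equation}
Let $U$ be the set of all $\by=(y,t)$ with $\|y-x'\|\le4\ell$ whose half-space relative to $\bx'$ has a normal $u$ as in \eqref{behind} and a signed distance in $(0,\delta r)$. By \eqref{far}, the restriction $\|y-x'\|\le4\ell$ removes mass at most $\mu(U_\ell)\le1$. Lemma \ref{lem:Lambda} b) therefore gives
\[
\mu(U)\ge cr^dF(h'+\delta^2r^2/2)-1\ge cr^d\big(F(h')+F(h_0)\big)/2-1 .
\]
Goodness of $\bx'$ forces $\eta(U)=0$. Goodness of $\bx$ forces $\Sigma(Z^{Ar}(\bx,\eta)\cap(Q-x))>r$. By \eqref{behind}, every $\by\in U$ satisfies $\pow(\cdot,\by)\ge\pow(\cdot,\bx')\ge\pow(\cdot,\bx)$ on $Q$. So the second event does not depend on the points in $U$, and the integrand is at most $\pi(h)e^{-\mu(U)}$. By \eqref{entropy} and \eqref{pi}, these pairs contribute at most $C\rho^dT(r)e^{-cr^d}\to0$.

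Thus $E'\to0$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poisson}]
Let $\tau>0$. For large $\rho$, choose $r_\rho$ with $\rho^dT(r_\rho)=\tau$. Since $T$ is continuous, the map $Z\mapsto\rho^dT(\Sigma(Z))$ sends $\rho^d\bN(\,\cdot\,\cap\{\Sigma(Z)>r_\rho\})$ to Lebesgue measure on $(0,\tau)$. Cells of size at most $r_\rho$ are sent to $[\tau,\infty)$. So Theorem \ref{thm:poisson} gives the convergence on $W\times[0,\tau)$, for every $\tau$.

In particular, $\rho^dT(S_{\max,\rho})$ converges to a standard exponential variable, and the distribution functions converge uniformly. Almost surely no cell has its size in an interval on which $T$ is constant. Hence the events $\{S_{\max,\rho}\le r\}$ and $\{T(S_{\max,\rho})\ge T(r)\}$ agree almost surely, which gives the second assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:frechet}}\label{sec:frechet}

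\begin{proof}[Proof of Theorem \ref{thm:frechet}]
By Corollary \ref{cor:poisson}, $S_{\max,\rho}$ has the same limit laws as the maximum of $\lfloor\rho^d\rfloor$ independent variables with tail $\min\{T,1\}$. Since $T>0$, only Fr\'echet and Gumbel limits are possible. A Fr\'echet limit of index $\alpha$ occurs if and only if $T$ is regularly varying with index $-\alpha$.

If $\Fb$ is regularly varying, letting $\eps\to0$ in \eqref{sandwich} gives $T\sim\Fb$. Conversely, \eqref{sandwich} can be rewritten as
\[
T\Big(\frac r{1-\eps}\Big)-e^{-cr^d}\le\Fb(r)\le(1+o(1))\,T\Big(\frac r{1+\eps}\Big).
\]
If $T$ is regularly varying, letting $\eps\to0$ gives $\Fb\sim T$.
\end{proof}

\begin{remark}\label{rem:examples}\rm
a) Consider the marked case with $\p(M=2^k)$ proportional to $2^{-\alpha k}$, $k\ge1$, where $\alpha>d$. Then $\Fb$ is not regularly varying. By \eqref{sandwich}, $T(r)$ is of order $r^{-\alpha}$, so $T$ is not rapidly varying. Hence $S_{\max,\rho}$ has no non-degenerate limit law, although Theorem \ref{thm:poisson} applies.

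b) For the $\beta'$-Voronoi tessellation of \cite{GKT1}, $F$ has a density proportional to $|h|^{-\beta}\ind{h<0}$ with $\beta>d/2+1$. This measure is not locally finite at zero. However, the nuclei are dense, so $Z_h\subseteq mB$. Thus $\bN(\rad Z\ge r)\le\Fb(r)$, and the three sets in Proposition \ref{prop:geometry} are null sets. Lemma \ref{lem:heavy} is unchanged, and $T$ is continuous because the cells are polytopes. So Section \ref{sub:approx} applies with good pairs restricted to $h<-\eps r^2$. Theorem \ref{thm:poisson} holds, and the maximum has a Fr\'echet limit of index $2\beta-2$.
\end{remark}

\section{Proof of Theorem \ref{thm:gumbel}}\label{sec:gumbel}

We first identify the weight and the shape of a cell that is conditioned to be large. We then use this information to compare $T$ at nearby levels.

\subsection{Weight and shape of a large cell}

\begin{lemma}\label{lem:var}
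Consider the marked case with $\kappa>0$. The set of minimizers for $I$ in \eqref{defI} is $\{1\}$ if $\kappa<\gamma\kappa^*$. It is $\{\theta_\kappa,1\}$ if $\kappa=\gamma\kappa^*$ and $\{\theta_\kappa\}$ if $\kappa>\gamma\kappa^*$, for some $\theta_\kappa<1$. If $d=2$, then $\kappa^*=4v_2$ and $\theta_\kappa=0$. If $d\ge3$, then $\theta_\kappa>0$ unless $\kappa=\infty$. Moreover,
\begin{equation}\label{pointwise}
\kappa\theta^d+\gamma v_df(\theta,s)\ge Is_+^d\qquad\text{for all }\theta\ge0,\ s\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{pointwise} follows from homogeneity if $s\ge\theta$, and from $I\le\kappa$ if $s<\theta$. For $\kappa=\infty$ the only minimizer is $0$, so let $\kappa<\infty$.

The value at $\theta=1$ is $\kappa$. The ratio defining $\kappa^*$ tends to infinity as $\theta\to1$, so its infimum is attained. Hence a minimizer below one exists if and only if $\kappa\ge\gamma\kappa^*$, and $1$ is a minimizer if and only if $\kappa\le\gamma\kappa^*$.

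With $\theta=1/\cosh t$, the function to be minimized is $(\kappa+2\gamma v_d\sinh(dt))/\cosh^dt$ for $t\in[0,\infty]$. Its derivative has the sign of
\[
2\gamma v_d\,\frac{\cosh((d-1)t)}{\sinh t}-\kappa .
\]
For $d=2$ this expression is strictly decreasing, so there is no interior minimum. Also $\kappa^*=4v_2\inf_t\coth t=4v_2$. For $d\ge3$ the quotient is strictly log-convex and tends to infinity at both ends. So there is at most one interior minimum, and $t=\infty$ is not a minimum.
\end{proof}

\begin{prop}\label{prop:shape}
Let the assumptions of Theorem \ref{thm:gumbel} hold. Under the probability measure $\bN(\,\cdot\mid\Sigma(Z)>r)$, as $r\to\infty$,
\[
Z/r\to B\qquad\text{and}\qquad\min_{\theta\in\Theta}|h/r^2+\theta^2|\to0\qquad\text{in probability.}
\]
In the marked case with $\kappa>0$ one has $-\log T(r)\sim Ir^d$.
\end{prop}

\begin{proof}
\emph{Case a) with $\kappa=0$ or $\gamma=\infty$.} By \eqref{sandwich}, $T(r)\ge\exp(-(2^d\kappa+o(1))r^d)$. So, for $R\ge r$ and every fixed $\eps$, the bound in Lemma \ref{lem:rad} is $o(T(r))$. Fix a small $\vt>0$. Taking $R=r$ shows that $m\ge(1-\vt)r$ with conditional probability tending to one. By \eqref{sandwich} and the rapid variation of $\Fb$, we have $\Fb((1+\vt)r)=o(T(r))$, so also $m\le(1+\vt)r$. Now Lemma \ref{lem:rad} with $R=(1+2\vt)r$ gives $Z\subseteq(1+2\vt)rB$. Lemma \ref{lem:heavy} gives $Z\supseteq(1-\vt)^2rB$.

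\emph{The marked case with $\kappa>0$.} Let $\theta\in\Theta$. By \eqref{Lambda2} and dominated convergence, $r^{-d}\Lambda_{-\theta^2r^2}(r)\to\gamma v_df(\theta,1)$. Since $\Lambda_h$ is continuous, \eqref{void} gives
\[
T(r)\ge\Fb(\theta r)\exp(-\Lambda_{-\theta^2r^2}(r))=\exp(-(I+o(1))r^d).
\]
As $I\le\kappa$ and $I<\infty$, we get $\Fb(2r)=o(T(r))$. By Proposition \ref{prop:geometry} a), we may thus assume that $(m/r,Z/r)$ lies in the compact set $[0,2]\times\mathcal K_A$. On this set define
\[
J(\theta,K):=\kappa\theta^d+\gamma v_d\int f(\theta,H_K)\,\dx\sigma .
\]
By \eqref{pointwise}, Jensen's inequality and \eqref{urysohn}, we have $J\ge I\int(H_K)_+^d\,\dx\sigma\ge I$. Equality $J=I$ forces $H_K\equiv1$, that is $K=B$, and then $\theta\in\Theta$.

Since $F(t)=\gamma$ for $t\ge0$, formula \eqref{Lambda} gives $\Lambda_{-m^2}(s)\ge\gamma v_df(m,s)$. By \eqref{void}, the set on which $m/r$ is within $\vt$ of $\theta$ and $Z/r$ is within $\vt$ of $K$ has $\bN$-measure at most
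\[
\Fb((\theta-\vt)_+r)\exp\Big(-\gamma v_dr^d\int f(\theta+\vt,H_K-\vt)\,\dx\sigma\Big).
\]
For every $J'<J(\theta,K)$, this is at most $e^{-J'r^d}$ if $\vt$ is small and $r$ is large. By compactness, the complement of any neighborhood of $\Theta\times\{B\}$ has measure at most $e^{-(I+c)r^d}$, and the whole set has measure at most $e^{-(I-o(1))r^d}$. This proves both assertions.

\emph{Case d).} Proposition \ref{prop:geometry} b) gives $h/r^2\to0$. With $n:=d+2\beta+2$, formula \eqref{Lambda} gives
\begin{equation}\label{scaling}
\Lambda_h(s)=r^n\Lambda_{h/r^2}(s/r)\qquad\text{and}\qquad\Lambda_h(s)\ge\Lambda_0(s)=\Lambda_0(1)s_+^n\qquad\text{for }h\ge0 .
\end{equation}
Hence $T(r)\ge F(1)e^{-\Lambda_1(r)}=\exp(-(\Lambda_0(1)+o(1))r^n)$. The set on which $h\le r^2$ and $Z/r$ is within $\vt$ of $K$ has measure at most $F(r^2)\exp(-\Lambda_0(1)r^n\int(H_K-\vt)_+^n\,\dx\sigma)$. We have $\int(H_K)_+^n\,\dx\sigma>1$ for $K\in\mathcal K_A\setminus\{B\}$, and $F(r^2)$ grows polynomially. The same compactness argument applies.
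\end{proof}

\subsection{The tail of the size}

The following deterministic lemma turns a shift of the relevant half-spaces into a dilation of the cell.

\begin{lemma}\label{lem:dilate}
Let $Z=\bigcap_k\{\ip\cdot{u_k}\le s_k\}$ and $Z'=\bigcap_k\{\ip\cdot{u_k}\le s'_k\}$, with unit vectors $u_k$ and $s_k\le s_k'$. Let $1\le b_-\le b_+$ and $b_+\rad Z<R$. Suppose that $s_k>0$ and $b_-s_k\le s_k'\le b_+s_k$ for all $k$ with $s_k\le R$. Then $b_-Z\subseteq Z'\subseteq b_+Z$.
\end{lemma}

\begin{proof}
Let $Y$ and $Y'$ be the two intersections restricted to the indices with $s_k\le R$. All omitted half-spaces contain $RB$, so $Y\cap RB=Z$. As $0\in Z$ and $\rad Z<R$, convexity gives $Y=Z$. Hence $b_-Z\subseteq Y'\subseteq b_+Z\subseteq RB$, and therefore $Y'=Z'$.
\end{proof}

\begin{prop}\label{prop:tail}
Under the assumptions of Theorem \ref{thm:gumbel}, $T(r+\tau a(r))/T(r)\to e^{-\tau}$ as $r\to\infty$, for all $\tau\in\R$.
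\end{prop}

\begin{proof}
In case c), the function from (G) satisfies $\int^m\dx s/a(s)\sim\kappa m^d=Im^d$. By Karamata's theorem it is equivalent to $1/(dIm^{d-1})$, so we need not distinguish the two functions $a$. In all cases $a$ is regularly varying and $a(r)=o(r)$. Thus $a(r')\sim a(r)$ whenever $r'\sim r$, and it suffices to consider $\tau>0$.

Fix $0<\eps<\tau$ and put
\[
b_\pm:=1+(\tau\pm\eps)a(r)/r,\qquad r_\pm:=b_\pm r .
\]
For $\theta\in\Theta$ and $\vt>0$ define
\[
\mathcal T_\theta(\vt):=\{(h,K):|h/r^2+\theta^2|\le\vt,\ (1-\vt)rB\subseteq K\subseteq(1+\vt)rB\}.
\]
Let $\vt=\vt_r\to0$ so slowly that $a(r)/r=o(\vt)$, that $r^dF(-\vt r^2)\to0$, and that
\begin{equation}\label{typical}
T(r')=\sum_{\theta\in\Theta}\bN(\mathcal T_\theta(\vt),\ \Sigma>r')+o(T(r))\qquad\text{for }r'\in\{r,r_+\}.
\end{equation}
This is possible by \eqref{tails} and Proposition \ref{prop:shape}. For each $\theta\in\Theta$ we construct two pairs $(h,Z)$ and $(h',Z')$ on a common measure space, with the following properties for large $r$.
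\begin{itemize}
\item[(i)] On $\mathcal T_\theta(2\vt)$, the image measure of $(h,Z)$ is $\bN$ and that of $(h',Z')$ is $e^\tau\bN$.
\item[(ii)] Suppose that one of the pairs lies in $\mathcal T_\theta(\vt)$ and has size larger than $r$. Then, outside a set of measure $o(T(r))$, we have $b_-Z\subseteq Z'\subseteq b_+Z$ and $|h-h'|=O(ra(r))$. In particular, both pairs lie in $\mathcal T_\theta(2\vt)$.
\end{itemize}
When $b_-Z\subseteq Z'\subseteq b_+Z$, the inequality $\Sigma(Z)>r$ implies $\Sigma(Z')>r_-$, and $\Sigma(Z')>r_+$ implies $\Sigma(Z)>r$. The sets $\mathcal T_\theta(2\vt)$ are disjoint. Summing over $\theta$ and using \eqref{typical}, we obtain
\[
(1-o(1))T(r)\le e^\tau T(r_-)\qquad\text{and}\qquad e^\tau T(r_+)\le(1+o(1))T(r).
\]
Since $0<\eps<\tau$ are arbitrary, this proves the proposition.

In both constructions, $Z$ and $Z'$ are intersections of half-spaces with the same normals and with signed distances $s_k\le s_k'$. In the situation of (ii) we then have $Z\subseteq(1+\vt)rB$. By Lemma \ref{lem:dilate} with $R=(1+2\vt)r$, the inclusions in (ii) follow once we show that
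\begin{equation}\label{shift}
s_k=(1+o(1))r\quad\text{and}\quad s_k'-s_k=(\tau+o(1))a(r),\quad\text{uniformly over all $k$ with }s_k\le(1+2\vt)r .
\end{equation}

\emph{The case $\theta=1$: increasing the weight.} Condition (G) holds in this case. We use the product of $\p$ and Lebesgue measure for $q\in(0,\Fb(1))$, and put
\[
m:=\hat m(q),\quad m':=\hat m(e^{-\tau}q),\quad h:=-m^2,\quad h':=-m'^2,\quad Z:=Z_h,\quad Z':=Z_{h'} .
\]
Then (i) holds. In the situation of (ii), relation \eqref{quantile} gives $m\sim m'\sim r$ and $m'-m=(\tau+o(1))a(r)$. Let
\[
U:=\{(y,t):t<-\vt r^2,\ t\le4r\|y\|-\|y\|^2\}.
\]
We have $\mu(U)\le v_d(8r)^dF(-\vt r^2)+\int_{\|y\|>8r}F(-\|y\|^2/2)\,\dx y\to0$. By \eqref{mecke}, we may assume that $\eta(U)=0$. Then every point $(y,t)\in\eta$ with signed distance $s_k\le(1+2\vt)r$ has $t\ge-\vt r^2$. By \eqref{halfspace}, $s_k>0$ and
\[
0\le(\|y\|-s_k)^2=s_k^2-m^2-t .
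\]
It follows that $s_k\sim r$ and $\|y\|\sim r$. Hence $s_k'-s_k=(m'^2-m^2)/(2\|y\|)=(\tau+o(1))a(r)$, which is \eqref{shift}.

\emph{The case $\theta<1$: enlarging the void.} We first show that
\begin{equation}\label{derivative}
a(r)\Lambda_h'(s)\to1\qquad\text{whenever }s/r\to1\text{ and }h/r^2\to-\theta^2,
\end{equation}
for $h$ in the support of $F$. In the marked case, for $s>m$, formula \eqref{Lambda2} gives
\[
\Lambda_{-m^2}'(s)=d\gamma v_d\,\e\,\frac{(s+D)^d+(s-D)_+^d}{D},\qquad D=\sqrt{s^2-m^2+M^2}.
\]
Here $D\ge cr$, since $\theta<1$. By dominated convergence, $r^{1-d}\Lambda_h'(s)\to\gamma v_d\,\partial_sf(\theta,1)$. This limit equals $dI$, because \eqref{pointwise} is an equality at $s=1$. In case d), the substitution $t=(s^2+h)t'$ in \eqref{Lambda2} shows that $\Lambda_h(s)$ is continuously differentiable in $(h,s)$ for $h\ge0$ and $s>0$. So \eqref{derivative} follows from \eqref{scaling}, with $1/a(r)=n\Lambda_0(1)r^{n-1}$.

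Now let $h'=h$ be distributed according to $F$, restricted to $|h/r^2+\theta^2|\le2\vt$. Let $(u_k,\Gamma_k)_k$ be an independent Poisson process with intensity measure $\sigma\otimes\lambda_1|_{(0,\infty)}$, and put
\[
s_k:=\Lambda_h^{-1}(\Gamma_k),\qquad s_k':=\Lambda_h^{-1}(\Gamma_k+\tau).
\]
Then $Z$ has the law of $Z_h$. The process $(u_k,\Gamma_k+\tau)_k$ has the law of $(u_k,\Gamma_k)_k$ conditioned on $\{\min_k\Gamma_k>\tau\}$, an event of probability $e^{-\tau}$. This event contains $\{Z\supseteq(1-2\vt)rB\}$, because $\Lambda_h((1-2\vt)r)\to\infty$. This proves (i).

If $Z$ or $Z'$ contains $(1-\vt)rB$, then $s'_k\ge(1-\vt)r$ for all $k$. By \eqref{derivative}, this gives $s_k\ge(1-2\vt)r$. Now \eqref{shift} follows from \eqref{derivative} and $\Lambda_h(s_k')-\Lambda_h(s_k)=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
By Proposition \ref{prop:tail}, $\rho^dT(r_\rho+\tau a(r_\rho))\to e^{-\tau}$ for all $\tau$, and by monotonicity the convergence is locally uniform. The convergence of the point process and of the maximum now follows from Corollary \ref{cor:poisson}.

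Fix $\tau$, and consider the cells with nucleus in $W_\rho$ and size larger than $r_\rho+\tau a(r_\rho)$. By Proposition \ref{prop:shape} and the Mecke formula, the expected number of these cells whose rescaled weight and shape lie outside a given neighborhood of $\Theta\times\{B\}$ tends to zero. Letting $\tau\to-\infty$ gives the statements on $Z_{\max,\rho}$ and $M_{\max,\rho}$. The asymptotics of $r_\rho$ follow from $-\log T(r)\sim Ir^d$.
\end{proof}

\section{Proof of Theorem \ref{thm:heaviest}}\label{sec:heaviest}

Let $\Sigma$ be the functional coming from the volume, and write $r:=m_\rho$ and $\Delta:=r^{d-p}$. The weights $m$ of the nuclei in $W_\rho$, rescaled to $pr^{p-1}(m-r)$, converge to a Poisson process with intensity $e^{-\tau}\dx\tau$. In units of volume, the gaps between the largest weights are thus of order $\Delta$. We compare $\Delta$ with the fluctuations of $\lambda_d(Z_{-m^2})$, whose scale turns out to be $r^{(d-3)/2+o(1)}$.

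Theorem \ref{thm:gumbel} a) applies with $\kappa=0$ and $a(m)=m^{1-p}/p$, and \eqref{sandwich} gives $r_\rho\sim r$. Hence
\begin{equation}\label{tight}
(V_{\max,\rho}-v_dr_\rho^d)/\Delta\ \text{ is tight},\qquad\p\big(M_{\max,\rho}\in[r/2,2r],\ Z_{\max,\rho}\subseteq3rB\big)\to1 .
\end{equation}
All estimates below are uniform in $m\in[r/2,2r]$.

\begin{proof}[Proof of Theorem \ref{thm:heaviest} a)]
Choose $\eps>0$ so small that $\eps<\min\{1/2,d-p\}$ and $(d+5)\eps<d+3-2p$. Put $\ell:=r^\eps$ and $\lambda:=r^\eps/\Delta$, so that $\lambda\to0$ and $\lambda\Delta\to\infty$.

Let $\Pi(z):=\min_{\by\in\eta}\pow(z,\by)$. Then $\Pi(z)$ has the law of $\Pi$, and $Z_{-m^2}=\{z:\|z\|^2-m^2\le\Pi(z)\}$. Let $\Pi_\ell(z)$ be the same minimum over the points with $\|y-z\|\le2\ell$, truncated to the interval $[-\ell^2,\ell^2]$. Define
\[
X_m:=\lambda_d(\{z:\|z\|^2-m^2\le\Pi_\ell(z)\}),\qquad b(m):=\e X_m=v_d\,\e(m^2+\Pi_\ell(0))^{d/2}.
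\]
Then $b'(m)\sim dv_dm^{d-1}$. In a grid of cubes of diameter $\ell/2$, let $Y$ be the total volume of the cubes that meet $3rB$ and contain no nucleus. We have
\begin{equation}\label{XY}
\lambda_d(Z_{-m^2}\cap3rB)\le X_m+Y\qquad\text{and}\qquad\p(\lambda_d(Z_{-m^2})=X_m)\to1 .
\end{equation}
For the inequality, let $z\in Z_{-m^2}\cap3rB$. If $\|z\|^2-m^2\le\ell^2$, then $z$ is counted in $X_m$. Otherwise $\Pi(z)>\ell^2$, so the cube of $z$ contains no nucleus.

For the second statement, suppose that $Y=0$ and that no point with nucleus $y$ and weight $w>\ell$ has $B(y,w+\ell)\cap3rB\ne\emptyset$. This fails with a probability that decays faster than any power of $r$. On this event $\Pi=\Pi_\ell$ on $3rB$, and convexity gives $\lambda_d(Z_{-m^2})=X_m$. The same estimate and the moments of $\Pi_+$ show that $b(r)=v_d\,\e(r^2+\Pi)_+^{d/2}+o(1)$.

The random part of $X_m$ comes from the shell $|\|z\|^2-m^2|\le\ell^2$, which has width $O(\ell^2/r)$. Cover the shell by $O((r/\ell)^{d-1})$ grid cubes of side length $\ell$. Each cube contributes at most $C\ell^{d+1}/r$, and its contribution depends only on the nuclei within distance $2\ell$ of it. So the contributions split into a bounded number of families of independent variables. H\"older's inequality and Hoeffding's lemma give
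\[
\e\exp\big(\pm2\lambda(X_m-b(m))\big)\le\exp\big(C\lambda^2\ell^{d+3}r^{d-3}\big)\to1 .
\]
Since $\lambda\to0$, we also have $\e e^{2\lambda Y}\le\exp(Cr^de^{-c\ell^d})\to1$. With \eqref{XY}, it follows that
\begin{equation}\label{conc}
\p\big(\lambda_d(Z_{-m^2}\cap3rB)>b(m)+t\big)\le Ce^{-\lambda t}\quad(t\ge0),\qquad\frac{\lambda_d(Z_{-m^2})-b(m)}\Delta\overset{\p}{\longrightarrow}0 .
\end{equation}

Fix $\vt,R>0$. For $k\ge0$ with $m:=r-kr^{1-p}\ge r/2$, we have $\rho^d\Fb(m)\le e^{Ck}$ and $b(r)-b(m)\ge ck\Delta$. Consider the nuclei in $W_\rho$ whose weight $m\in[r/2,2r]$ and cell $Z$ satisfy
\[
\lambda_d(Z\cap3rB)>\max\{b(m)+\vt\Delta,\ b(r)-R\Delta\}.
\]
By \eqref{conc} and the Mecke formula, their expected number is at most
\[
C\sum_{k\ge0}e^{C(k+1)}\exp\big(-\lambda\Delta\max\{\vt,ck-R\}\big)\to0 .
\]

Let $m_1>m_2$ be the two largest weights in $W_\rho$. The expected number of weights above $r-Rr^{1-p}$ is bounded for each $R$. So \eqref{conc} and the Mecke formula show that the cell of the heaviest nucleus has volume $b(m_1)+o_\p(\Delta)$. For small $\vt$ and large $R$, the inequality
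\[
b(m_1)-\vt\Delta>\max\{b(m_2)+\vt\Delta,\ b(r)-R\Delta\}
\]
holds with limiting probability arbitrarily close to one. Together with \eqref{tight}, this shows that $\p(E_\rho)\to1$. Consequently $V_{\max,\rho}=b(r)+dv_dr^{d-1}(m_1-r)+o_\p(\Delta)$, and the Gumbel limit follows from that of $pr^{p-1}(m_1-r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heaviest} b)]
We show that for every $R>0$,
\begin{equation}\label{anti}
\sup_{v\in\R}\p\big(|\lambda_d(Z_{-m^2})-v|\le R\Delta\big)\to0 .
\end{equation}
By the Mecke formula, it then follows that, with probability tending to one, no nucleus in $W_\rho$ with weight within $Rr^{1-p}$ of $r$ has a cell with volume within $R\Delta$ of $v_dr_\rho^d$. Letting $R\to\infty$ and using \eqref{tight} gives $\p(E_\rho)\to0$.

For \eqref{anti} we use the antichain argument of Erd\H os \cite{E45}. Choose $n\ge cr^{d-1}$ points $z_1,\dots,z_n$ on the sphere of radius $m$ with mutual distances at least $10$. Put
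\[
U_i:=B(z_i,1/2)\times[-9,-4],\qquad Q_i:=\{z\in B(z_i,1/2):-3<\|z\|^2-m^2<0\}.
\]
Then $\lambda_d(Q_i)\ge c/r$. Let $\eta'$ be the restriction of $\eta$ to the complement of $\bigcup_iU_i$. Call $i$ \emph{open} if no point $(y,-w^2)\in\eta'$ has $B(y,w)\cap B(z_i,1/2)\ne\emptyset$.

Each index is open with probability at least $\exp(-\gamma v_d\,\e(M+1/2)^d)$. The covariance of the events that $i$ and $j$ are open is at most the expected number of balls meeting both $B(z_i,1/2)$ and $B(z_j,1/2)$. This tends to zero as $\|z_i-z_j\|\to\infty$. By Chebyshev's inequality, at least $cn$ indices are open with probability tending to one.

Let $i$ be open. If $\eta(U_i)=0$, then all points of $\eta$ have positive power on $Q_i$, so $Q_i\subseteq Z_{-m^2}$. If $\eta(U_i)\ge1$, then some point has power at most $1-4=-3$ on $Q_i$, so $Q_i\cap Z_{-m^2}=\emptyset$.

Write $\eta|_{U_i}=\omega_i\tilde\eta_i$. Here the $\omega_i$ are i.i.d.\ Bernoulli variables with a fixed parameter in $(0,1)$, and the $\tilde\eta_i$ are independent Poisson processes conditioned to be non-empty. Condition on $\eta'$, on all $\tilde\eta_i$, and on $\omega_i$ for the indices that are not open. Then $\lambda_d(Z_{-m^2})$ is a function of the remaining $\omega_i$. It decreases by at least $c/r$ whenever one of them is switched from $0$ to $1$.

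The configurations for which the volume lies in a given interval of length less than $c/r$ therefore form an antichain. By the LYM inequality, the probability of an antichain is at most the largest point mass of the binomial law of the number of ones. If at least $cn$ indices are open, this is at most $C/\sqrt n$. So the probability in \eqref{anti} is at most
\[
C(1+Rr\Delta)\,r^{-(d-1)/2}+o(1)=O\big(r^{(d+3)/2-p}\big)+o(1),
\]
which tends to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSY22} O.~Bobrowski, M.~Schulte and D.~Yogeshwaran. Poisson process approximation under stabilization and Palm coupling. \emph{Ann. H. Lebesgue} 5 (2022), 1489--1534.

\bibitem{BG} G.~Bonnet and J.~Gordon. Degrees in the $\beta$- and $\beta'$-Delaunay graphs. arXiv:2503.24024.

\bibitem{CC14} P.~Calka and N.~Chenavier. Extreme values for characteristic radii of a Poisson--Voronoi tessellation. \emph{Extremes} 17 (2014), 359--385.

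\bibitem{Ch14} N.~Chenavier. A general study of extremes of stationary tessellations with examples. \emph{Stochastic Process. Appl.} 124 (2014), 2917--2953.

\bibitem{E45} P.~Erd\H os. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{GKT1} A.~Gusakova, Z.~Kabluchko and C.~Th\"ale. The $\beta$-Delaunay tessellation I: Description of the model and geometry of typical cells. arXiv:2005.13875.

\bibitem{GKT2} A.~Gusakova, Z.~Kabluchko and C.~Th\"ale. The $\beta$-Delaunay tessellation II: The Gaussian limit tessellation. arXiv:2101.11316.

\bibitem{GKT3} A.~Gusakova, Z.~Kabluchko and C.~Th\"ale. The $\beta$-Delaunay tessellation III: Kendall's problem and limit theorems in high dimensions. arXiv:2104.07348.

\bibitem{GKT24} A.~Gusakova, Z.~Kabluchko and C.~Th\"ale. Sectional Voronoi tessellations: Characterization and high-dimensional limits. \emph{Bernoulli} 30 (2024).

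\bibitem{GW} A.~Gusakova and M.~in Wolde-L\"ubke. Poisson--Laguerre tessellations. arXiv:2407.01116.

\bibitem{dHF06} L.~de Haan and A.~Ferreira. \emph{Extreme Value Theory: An Introduction}. Springer, 2006.

\bibitem{HRS04} D.~Hug, M.~Reitzner and R.~Schneider. Large Poisson--Voronoi cells and Crofton cells. \emph{Adv. in Appl. Probab.} 36 (2004), 667--690.

\bibitem{HS07} D.~Hug and R.~Schneider. Asymptotic shapes of large cells in random tessellations. \emph{Geom. Funct. Anal.} 17 (2007), 156--191.

\bibitem{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LZ08} C.~Lautensack and S.~Zuyev. Random Laguerre tessellations. \emph{Adv. in Appl. Probab.} 40 (2008), 630--650.

\bibitem{O25} M.~Otto. Poisson approximation of Poisson-driven point processes and extreme values in stochastic geometry. \emph{Bernoulli} 31 (2025), 30--54.

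\bibitem{PS21} F.~Pianoforte and M.~Schulte. Poisson approximation with applications to stochastic geometry. arXiv:2104.02528.

\bibitem{Sch14} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition. Cambridge University Press, 2014.

\bibitem{SP26} M.~Schulte and M.~\v Svarc Petr\'akov\'a. Point process convergence of large inradii of Poisson--Laguerre tessellations. arXiv:2609.20750.

\end{thebibliography}

\end{document}
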